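\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{main}{Theorem}
\newcommand{\A}{\mathbb A}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\bS}{\mathbb S}
\newcommand{\cO}{\mathcal O}
\newcommand{\eps}{\varepsilon}
\newcommand{\git}{/\!\!/}
\newcommand{\Tfl}{T_{\rm fl}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\eu}{eu}
\DeclareMathOperator*{\Res}{Res}

\title{A Vafa--Intriligator formula for gauge theoretical\\ Gromov--Witten invariants in all ranks and all chambers}
\author{Claude}
\date{Autonomous unpublished manuscript}

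\begin{document}
\maketitle

\begin{abstract}
Let $\Sigma$ be a compact Riemann surface. Okonek and Teleman used the vortex equation on $\Sigma$ to attach invariants to the triple $(\Hom(\C^r,\C^N),\alpha_{\rm can},U(r))$, and computed them for $r=1$. For $r>1$ the space of parameters has many chambers, the last of which corresponds to a quot scheme.

We prove a closed formula for these invariants in every rank, every genus and every chamber, on the whole tautological algebra. To a tautological class we attach one explicit rational function of $r$ variables. In the quot chamber the invariant is the sum of its values at roots of unity. This extends the Vafa--Intriligator formula to all K\"unneth components of the Chern classes. In any other chamber the invariant is a finite alternating sum of Laurent coefficients of the same function. We also obtain a wall-crossing formula which is quadratic in the invariants.
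\end{abstract}

\section{Introduction}

\subsection{The set up}

Let $\Sigma$ have genus $g$, and let $E$, $E_0$ be Hermitian bundles on $\Sigma$ of ranks $r$, $N$ and degrees $-e$, $d_0$. Fix a connection $A_0$ in $E_0$; this makes $E_0$ holomorphic. The invariants of [OT] come from the equations
$$\bar\partial_{A,A_0}\varphi=0,\qquad i\Lambda F_A-\tfrac12\varphi^*\circ\varphi=-t\,{\rm id}_E$$
for a connection $A$ in $E$ and a morphism $\varphi:E\to E_0$. Put $\tau:=t\,{\rm Vol}(\Sigma)/2\pi$.

We work with the duals $S=E^\vee$ and $\psi=\varphi^\vee$. A \emph{pair of type} $(r,e)$ is a holomorphic bundle $S$ of rank $r$ and degree $e$, together with a morphism $\psi:E_0^\vee\to S$. It is \emph{$\tau$-semistable} if
\begin{equation}\label{stab}
\begin{array}{rl}
\mu(S')\le\tau&\text{for every non-zero subbundle }S'\subseteq S,\\
\mu(S/S')\ge\tau&\text{for every subbundle }S'\ne S\text{ containing }\im\psi .
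\end{array}
\end{equation}
Put $\eps:=1/r!$ and suppose $\tau\notin\eps\Z$, so that equality cannot occur. By [OT, Theorems 2.7, 2.12, 3.2], the moduli space of solutions is compact, and it is identified, together with its virtual fundamental class, with the moduli space $M_\tau(r,e;E_0)$ of $\tau$-semistable pairs. This space is empty for $\tau<e/r$. Its expected complex dimension is
$$v(r,e):=Ne+rd_0+r(N-r)(1-g).$$

Let $\omega\in H^2(\Sigma)$ be the class of a point and $\gamma_1,\dots,\gamma_{2g}$ a symplectic basis of $H^1(\Sigma)$, with $\gamma_j\gamma_{j+g}=\omega$. Decompose the Chern classes of the universal bundle $\bS$ as
$$c_k(\bS)=u_k+\sum_j b_k^j\gamma_j+v_k\,\omega,\qquad 1\le k\le r.$$
Let $\A_r$ be the free graded-commutative $\Q$-algebra on the symbols $u_k$, $b_k^j$, $v_k$, of complex degrees $k$, $k-\frac12$, $k-1$. This is the algebra of [OT] with rational coefficients, except that we keep $v_1$, which evaluates to $e$, as a generator. The \emph{gauge theoretical Gromov--Witten invariant} is the linear form
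$$GGW_\tau^{r,e}(a):=\big\langle a,[M_\tau(r,e;E_0)]^{vir}\big\rangle,\qquad a\in\A_r .$$
By homotopy invariance [OT, section 3.1] it does not depend on $A_0$. Every chamber contains parameters with $\tau\notin\eps\Z$, so these forms give all the invariants of the triple.

\subsection{Known cases}

\paragraph{The abelian case:} For $r=1$ the invariant is computed in [OT, Theorem 3.8]. The same article poses two problems for $r>1$: to find a generalized Vafa--Intriligator formula, and to find a wall-crossing formula.

\paragraph{The quot chamber:} For $\tau\gg0$ the moduli space is a quot scheme of $E_0$ [OT, Proposition 2.9]. Polynomials in the $u_k$ are then evaluated by the Vafa--Intriligator formula [BDW], [ST], [MO1]; see [Ho] for non-trivial $E_0$. Marian and Oprea [MO1] showed that torus localization computes any given monomial in principle. They obtained closed formulas when one also inserts classes $b_1^j$, or a single factor $v_k$. In [MO2] they ask for a formula covering all monomials in the $u_k$ and $v_k$. Recently Rasul [Ra] proved a recursion which removes the factors $v_k$, and expressed the virtual class through Joyce's invariants. He evaluates that expression for $r=1$.

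\paragraph{The other chambers:} For $r=2$ the walls are simple, and they have been used for explicit calculations in [Th1], [BDW], [RZ], [BFK]. General wall-crossing theories are developed in [GW] and [J]. In Joyce's theory the jumps are iterated Lie brackets with classes of moduli stacks of semistable bundles, and Bu [Bu] computed those classes as regularized sums. In K-theory, Halpern-Leistner and Fernandez Herrero [HH] give a recursion over Levi subgroups. These results provide procedures for computing invariants. We know of no earlier closed formula for arbitrary $r$ and $\tau$.

\subsection{Main results}

For $1\le i\le r$ take even variables $x_i$, $n_i$ and odd variables $\xi_i^1,\dots,\xi_i^{2g}$. The substitution
$$c(\bS)=\prod_{i=1}^r\Big(1+x_i+\sum_j\xi_i^j\gamma_j+n_i\omega\Big)$$
turns $a\in\A_r$ into a polynomial $a(x,\xi,n)$. Put $\theta_i:=\sum_{j\le g}\xi_i^j\xi_i^{j+g}$, and let $\int d\xi$ denote the coefficient of $\prod_i\theta_i^g/g!$. Expand in monomials $n^\kappa=n_1^{\kappa_1}\cdots n_r^{\kappa_r}$:
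\begin{equation}\label{fk}
\int d\xi\ a(x,\xi,n)\prod_{i\ne j}(x_i-x_j)^{1-g}\prod_i x_i^{N(g-1)+1-d_0}\exp\Big(\frac{N\theta_i}{x_i}\Big)=\sum_\kappa n^\kappa f_\kappa(x),
\end{equation}
and define
\begin{equation}\label{Phi}
\Phi_a(x_1,\dots,x_r):=\sum_\kappa\ \prod_i\Big(\frac{x_i}{N}\frac{\partial}{\partial x_i}\Big)^{\kappa_i}f_\kappa(x).
\end{equation}
This is a symmetric rational function with poles only along $x_i=0$ and $x_i=x_j$. If $a$ has degree $v(r,e)+c$, then $\Phi_a$ is homogeneous of degree $Ne+c$. Proposition \ref{gen} evaluates \eqref{fk} and \eqref{Phi} for all $a$ at once, as a product. If $a$ involves only the $u_k$, one has simply
\begin{equation}\label{uonly}
\Phi_a=N^{rg}\,a(x)\prod_{i\ne j}(x_i-x_j)^{1-g}\prod_ix_i^{(N-1)(g-1)-d_0}.
\end{equation}

A \emph{decomposition} of $(r,e)$ is a sequence $(r_1,e_1),\dots,(r_k,e_k)$ in $\Z_{>0}\times\Z$ with sum $(r,e)$. For such a sequence put
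$$\langle a\rangle_{(r_1,e_1),\dots,(r_k,e_k)}:=\frac1{N^r}\sum_{\Omega_1,\dots,\Omega_k}\big[t_1^{Ne_1}\cdots t_k^{Ne_k}\big]\ \Phi_a(t_1\Omega_1,\dots,t_k\Omega_k).$$
Here each $\Omega_j$ runs, independently of the others, through the sets of $r_j$ distinct $N$-th roots of unity. The square bracket is a coefficient of the Laurent expansion in the region $0<|t_1|<\dots<|t_k|$. We call the decomposition \emph{$\tau$-admissible} if
$$e_j+\dots+e_k>\tau\,(r_j+\dots+r_k)\qquad\text{for }j=2,\dots,k .$$

\begin{main}
Let $g\ge0$, $r,N\ge1$ and $e,d_0\in\Z$ be arbitrary, and let $\tau>e/r$, $\tau\notin\eps\Z$. For every $a\in\A_r$,
$$GGW^{r,e}_\tau(a)=(-1)^{(r-1)e}\sum(-1)^{k-1}\,\langle a\rangle_{(r_1,e_1),\dots,(r_k,e_k)},$$
where the sum is over the $\tau$-admissible decompositions of $(r,e)$. Only finitely many terms are non-zero. For $\tau\gg0$ only the term with $k=1$ remains, so that for $a$ of degree $v(r,e)$
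$$GGW^{r,e}_{\tau}(a)=\frac{(-1)^{(r-1)e}}{N^r}\sum_{|\Omega|=r}\Phi_a(\Omega)\qquad(\tau\gg0).$$
\end{main}

The case $r=1$ is the formula of [OT]. The last statement answers the question of [MO2], and includes the odd classes. Corollary \ref{wc} gives the jump across an arbitrary wall.

In section 2 we reduce the problem to integrals over smooth projective varieties, and we split every wall into simple ones with the help of a parabolic structure. In section 3 we compute the quot chamber. We then show that the jump at a simple wall is a product of two invariants \emph{of pairs} of smaller rank, for an associative product. This determines all chambers, and no intersection number on a moduli space of bundles has to be known. Section 4 contains applications.

Several tools are borrowed. Twisting by a divisor goes back to [BDW], and the localization in section 3.2 is that of [MO1]. Flags are used to simplify walls in [Mo] and [SzT]. Parabolic pairs appear in [RZ] and [BK], in the latter together with the Euler class of the flag bundle. The master space argument is that of [K] and [Th2]. Our product is a variant of Joyce's vertex operation, as made explicit on curves in [Bu]. The alternating sum has the shape of the solution of the Harder--Narasimhan recursion in [Z] and [Re].

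\section{Moduli spaces of pairs and of parabolic pairs}

Cohomology has rational coefficients. We write $R\Gamma$ for the direct image along $\Sigma$ in K-theory, and $\eu$ for the (equivariant) Euler class.

\subsection{Reduction to smooth moduli spaces}

Fix distinct points $y_1,y_2,\dots$ of $\Sigma$. Put $D_m:=y_1+\dots+y_m$ and $E_m:=E_0(D_m)$. If the type of $S$ is fixed and the slopes of its subbundles are bounded above, then the slopes of its quotients are bounded below. Hence $H^1(S\otimes E_m)=0$ for all such $S$ once $m$ is large. The stack of pairs $(S,\psi:E_m^\vee\to S)$ is then a vector bundle over the smooth stack of these $S$. In particular, for $\tau\notin\eps\Z$ and $m\gg0$, the fine projective moduli space $M':=M_\tau(r,e;E_m)$ of [HL] is smooth of dimension $v(r,e)+rNm$.

The conditions \eqref{stab} are not affected by the inclusion $E_0\subset E_m$. So $M_\tau(r,e;E_0)\subset M'$ is the zero scheme of the section $\psi|_{D_m}$ of the bundle
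$$H_m:=\bigoplus_{y\in D_m}\bS_y\otimes (E_m)_y,\qquad\text{with }\eu(H_m)=u_r^{Nm}.$$

\begin{prop}\label{twist}
For $\tau\notin\eps\Z$, $a\in\A_r$ and $m\gg0$, one has $GGW_\tau^{r,e}(a)=\int_{M'}a\,u_r^{Nm}$.
\end{prop}

\begin{proof}
Recall the construction of the virtual class of a Fredholm section $s$ ([Br], [OT, section 3.1]). Near $Z(s)$ one chooses a finite rank subbundle $\mathcal F$ which surjects onto the cokernels of $Ds$. One then takes the localized Euler class of $(\mathcal F,s)$ on the finite dimensional manifold $U=\{s\in\mathcal F\}$.

By [OT, Theorem 3.2] we may use the section $s(\delta,\psi)=\bar\partial_\delta\psi$. It is defined on a Hausdorff neighbourhood $\mathcal B$ of the moduli space, in the Hilbert manifold of simple pairs modulo complex gauge transformations. Let $\mathcal B'$ be the analogous manifold for $E_m$, and put
$$s'(\delta,\psi'):=(\bar\partial_\delta\psi',\ \psi'|_{D_m}).$$
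The first component of $s'$ is regular and cuts out $M'$. By the Associativity Property [OT, section 3.1], the virtual class of $s'$ is the localized Euler class of $H_m$. Its image in $M'$ is $u_r^{Nm}\cap[M']$. It remains to identify the virtual classes of $s$ and $s'$.

Multiply by the canonical section of $\cO(D_m)$. After shrinking $\mathcal B$, this gives an injective map $f:\mathcal B\to\mathcal B'$ with injective differential. It also gives a fibrewise injective bundle map $F$ over $f$, with second component $0$, such that $F\circ s=s'\circ f$. The map $f$ sends $Z(s)$ onto $Z(s')$. The morphism
$$S\otimes E_0\longrightarrow\big[S\otimes E_m\to (S\otimes E_m)|_{D_m}\big]$$
is a quasi-isomorphism. By the five lemma applied to the deformation complexes, $df$ and $F$ therefore induce complex linear isomorphisms between the kernels, and between the cokernels, of $Ds$ and $Ds'$.

Choose $\mathcal F$ and $U$ for $s$. Since $Z(s)$ is compact, we can shrink $U$ so that $f$ embeds it. Extend $F(\mathcal F|_U)$ from $f(U)$ to a subbundle $\mathcal F'$ on a neighbourhood of $Z(s')$. It surjects onto the cokernels of $Ds'$. The manifold $U'=\{s'\in\mathcal F'\}$ contains $f(U)$ and has the same dimension, so the two agree near $Z(s')$. Thus $s$ and $s'$ have the same finite dimensional model. The orientations agree because the isomorphisms above are complex linear.
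\end{proof}

This allows us to invert $u_r$. Put $\A_r^\circ:=\A_r[u_r^{-1}]$, and for $a\in\A_r^\circ$ define
\begin{equation}\label{G}
G_\tau(r,e)(a):=(-1)^{(r-1)e}\int_{M_\tau(r,e;E_m)}a\,u_r^{Nm}\qquad(m\gg0).
\end{equation}
Choose $l\ge0$ with $au_r^{Nl}\in\A_r$. By Proposition \ref{twist}, the integral is the invariant of $au_r^{Nl}$ for the target bundle $E_l$. In particular it does not depend on $m$.

\subsection{Parabolic pairs}

Fix a point $p\in\Sigma$ and rational numbers $\eps>\alpha_1>\dots>\alpha_r>0$. We require that the averages of the $\alpha_i$ over the non-empty subsets $J\subseteq\{1,\dots,r\}$ be pairwise distinct. For $n\in\Z$ put
$$\mu(J,n):=\frac1{|J|}\Big(n+\sum_{i\in J}\alpha_i\Big).$$
Reducing modulo $\eps\Z$, one sees that \emph{the number $\mu(J,n)$ determines $(J,n)$}. The numbers $\mu(J,n)$ with $J\subseteq I$ form a discrete set; we call them \emph{critical for $I$}.

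\begin{defn}
A parabolic bundle of type $(I,e)$ is a bundle $S$ of rank $|I|$ and degree $e$ with a filtration $0=F_0\subseteq F_1\subseteq\dots\subseteq F_r=S_p$, such that $\ell_i:=F_i/F_{i-1}$ is a line for $i\in I$ and zero otherwise. Its parabolic slope is $\mu(I,e)$. A parabolic pair is a parabolic bundle with a morphism $\psi:E_m^\vee\to S$. It is $\tau$-semistable if \eqref{stab} holds for the parabolic slopes of the induced filtrations.
\end{defn}

Morphisms of parabolic bundles preserve the filtrations. A subbundle of type $(J,n)$ has $J\subseteq I$, and its quotient has type $(I\setminus J,e-n)$. If $S_1\to S_2$ is a generic isomorphism, the parabolic slope of $S_1$ is at most that of $S_2$, with equality only for an isomorphism of parabolic bundles.

Let $\mathfrak M_\tau(I,e)$ be the stack of $\tau$-semistable parabolic pairs of type $(I,e)$. We always take $m$ so large that the vanishing of section 2.1 holds for the finitely many stacks under discussion. These stacks are then smooth, with tangent class
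\begin{equation}\label{tan}
R\Gamma(\bS\otimes E_m)-R\Gamma(\End\bS)+\Tfl,\qquad \Tfl:=\sum_{i<j\text{ in }I}\ell_i^{-1}\otimes\ell_j .
\end{equation}

\begin{prop}\label{git}
For rational $\tau$ one has $\mathfrak M_\tau(I,e)=[Y/\mathsf G]$, where $\mathsf G$ is reductive and $Y$ is a smooth $\mathsf G$-variety with a projective good quotient $Y\git\mathsf G$.
\end{prop}

\begin{proof}
Write $\tau=\tau_0+s$ with $\tau_0\in\eps\Z$ and $0\le s<\eps$. Ordinary slopes lie in $\eps\Z$, and $s$ differs from any average of the $\alpha_i$ by less than $\eps$. Hence a parabolic pair is $\tau$-semistable if and only if
\begin{itemize}
\item[(a)] the underlying pair is $\tau_0$-semistable, and
\item[(b)] the parabolic inequalities hold for those subbundles and quotients in \eqref{stab} which have ordinary slope $\tau_0$.
\end{itemize}

The stack of $\tau_0$-semistable pairs is of the form $[R/\mathsf G]$, with a projective good quotient $R\git\mathsf G$. For $\tau_0<e/|I|$ it is empty. For $\tau_0>e/|I|$ this is the GIT construction of the moduli space of $\delta$-semistable framed modules $S^\vee\to E_m$ in [HL], with $\delta=|I|\tau_0-e$ and $\mathsf G$ a projective linear group. For $\tau_0=e/|I|$, the condition says that $S$ is semistable, and $\psi$ is arbitrary. In this case we take for $R$ the vector bundle of all $\psi$ over the usual parameter space of semistable bundles, and for $\mathsf G$ the general linear group. Its centre scales $\psi$, so $R\git\mathsf G$ is the moduli space of semistable bundles.

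Let ${\rm Fl}\to R$ be the bundle of full flags in $\bS_p$. The $\mathsf G$-linearized $\Q$-line bundle $L=\bigotimes_{i\in I}\ell_i^{\,s-\alpha_i}$ is relatively ample, because the exponents increase with $i$. The morphism $R\to R\git\mathsf G$ is affine. So the relative semistable locus $Y\subset{\rm Fl}$ has a good quotient which is projective over $R\git\mathsf G$. By the relative Hilbert--Mumford criterion [GHH], a point lies in $Y$ if and only if its Mumford weight is non-negative for every one-parameter subgroup under which it has a limit.

Such subgroups give exactly the decreasing filtrations $(S^w)_{w\in\Z}$ of $S$ by subbundles with $\im\psi\subset S^0$ whose graded pair is $\tau_0$-semistable. The last condition means that every non-zero $S^w/S^{w+1}$ with $w\ne0$ has slope $\tau_0$. Denote by $J(\cdot)$ the index set of a parabolic bundle. The Mumford weight is
$$\sum_w w\sum_{i\in J(S^w/S^{w+1})}(s-\alpha_i)=\sum_{w>0}\ \sum_{i\in J(S^w)}(s-\alpha_i)+\sum_{w\le0}\ \sum_{i\in J(S/S^w)}(\alpha_i-s).$$
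Condition (b) says that all inner sums which can occur on the right are non-negative. Each of them occurs alone for a filtration with a single step. Hence $Y$ is the locus where (b) holds.
\end{proof}

\begin{lem}\label{aut}
Suppose that a $\tau$-semistable parabolic pair of type $(I,e)$ has a non-trivial automorphism. Then $\tau=\mu(J,n)$ for some $J\subseteq I$, and the pair is a direct sum $(S',\psi)\oplus S''$ of a $\tau$-semistable pair of type $(I\setminus J,e-n)$ and a stable parabolic bundle of type $(J,n)$. Its automorphism group is $\C^*$, acting by scalars on $S''$.
\end{lem}

\begin{proof}
Subtracting the identity, we get an endomorphism $h\ne0$ with $h\psi=0$. The parabolic slope of $S/\ker h$ is at least $\tau$, and that of the saturation $S''$ of $\im h$ is at most $\tau$. So both slopes equal $\tau$, both bundles have the type $(J,n)$ determined by $\tau$, and $S/\ker h\to S''$ is an isomorphism.

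The index set of $S':=\ker h$ is $I\setminus J$. Hence $S''\not\subset S'$, that is, $h^2\ne0$. The same argument applied to $h^2$ shows that $h$ restricts to an automorphism of $S''$. Thus $S=S'\oplus S''$, and the summands are semistable. The bundle $S''$ is stable, since no proper subbundle can have type $(J,n)$.

A non-zero morphism $S''\to S'$ would give, as above, a subbundle of $S'$ of type $(J,n)$. A non-zero morphism $S'\to S$ killing $\psi$ would give a quotient of $S'$ of that type. Both are impossible. So the endomorphisms killing $\psi$ are the scalars on $S''$.
\end{proof}

A good quotient with trivial stabilizers is a principal bundle, by Luna's slice theorem. So if $\tau$ is not critical for $I$, the stack $\mathfrak M_\tau(I,e)$ is a smooth projective variety $M_\tau(I,e)$, possibly empty. For $a\in\A^\circ_{|I|}$ we put
\begin{equation}\label{Gpar}
G_\tau(I,e)(a):=(-1)^{(|I|-1)e}\int_{M_\tau(I,e)}a\,u_{|I|}^{Nm}\,\eu(\Tfl)\qquad(m\gg0).
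\end{equation}
This does not depend on $m$, because the space for $m$ is cut out transversally from the space for $m+1$ by a section of $\bS_{y_{m+1}}^{\oplus N}$.

Call $\tau$ \emph{plain} if it lies in $\eps\Z+(\alpha_1,\eps)$. For plain $\tau$, a parabolic slope exceeds $\tau$ exactly when the ordinary slope does. Then $M_\tau(I,e)$ is the full flag bundle of $\bS_p$ over $M_\tau(|I|,e;E_m)$. Its fibre has Euler characteristic $|I|!$, so
\begin{equation}\label{plain}
G_\tau(I,e)=|I|!\;G_\tau(|I|,e)\qquad\text{for plain }\tau.
\end{equation}

\subsection{Crossing a simple wall}

Let $\tau=\mu(J,n)$. We write $\tau+$ and $\tau-$ for parameters slightly above and slightly below $\tau$.

The construction of Proposition \ref{git}, without $\psi$, gives a smooth projective moduli space $\mathcal U$ of stable parabolic bundles of type $(J,n)$. Fix $j\in J$. Since scalars act on $\ell_j$ with weight one, there is a universal bundle $\bS''$ on $\mathcal U\times\Sigma$ with $\ell_j$ trivial. Put $\mathcal V:=R\Gamma(\bS''\otimes E_m)$; this is a vector bundle on $\mathcal U$. A pair of type $(J,n)$ is $(\tau+)$-semistable if and only if its parabolic bundle is stable and $\psi\ne0$. Hence
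\begin{equation}\label{proj}
M_{\tau+}(J,n)=\PP(\mathcal V),\quad\text{with universal bundle }\bS''\otimes\cO(1),
\end{equation}
where $\PP$ denotes the space of lines.

Now let $J\subsetneq I$ and $\mu(I,e)<\tau$. As $\tau$ is not critical for $I\setminus J$, we can form
$$Z:=M_\tau(I\setminus J,e-n)\times\mathcal U .$$
Let $\chi$ be the standard character of $\C^*$ and $z=c_1(\chi)$. The variety $Z$ carries the equivariant family $\bS'\oplus(\bS''\otimes\chi)$ of parabolic pairs of type $(I,e)$, where $\bS'$ comes from the first factor. Let $\nu$ be the part of \eqref{tan} of non-zero weight for this family. We write $\Res_z$ for the coefficient of $z^{-1}$.

\begin{prop}\label{simple}
Let $c$ be a polynomial in the K\"unneth components of the Chern classes of $\bS$ and in the classes $c_1(\ell_i)$. Then
$$\int_{M_{\tau+}(I,e)}c-\int_{M_{\tau-}(I,e)}c=\Res_z\int_Z\frac{c}{\eu(\nu)} .$$
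\end{prop}

\begin{proof}
Write $\mathfrak M_\tau(I,e)=[Y/\mathsf G]$ as in Proposition \ref{git}. The complement of the zero section in the line bundle $\ell_j$ over $Y$ is affine over $Y\git\mathsf G$. By Lemma \ref{aut}, $\mathsf G$ acts on it with trivial stabilizers. Its quotient $X$ is therefore a smooth variety with a $\C^*$-action. One has $[X/\C^*]=\mathfrak M_\tau(I,e)$, and $X$ has the projective good quotient $X\git\C^*=Y\git\mathsf G$. We normalize the action so that $\ell_j=\chi$ on $X$.

By Lemma \ref{aut}, the fixed locus is $Z$, with the family described above, and the action is free elsewhere. The normal bundle of $Z$ is $\nu$.

Limits of orbits correspond to filtrations, as in the proof of Proposition \ref{git}. The orbit of a point has a limit at $0$ if and only if the pair has a subbundle of type $(J,n)$. It has a limit at $\infty$ if and only if the pair has a quotient of type $(J,n)$ which kills $\psi$. These are exactly the conditions for a $\tau$-semistable pair to be unstable for $\tau-$ and for $\tau+$ respectively. Let $X_-$ and $X_+$ be the complements of these two loci. Then $X_\pm/\C^*=M_{\tau\pm}(I,e)$.

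Let $\C^*$ act diagonally on $X\times\PP^1$, and linearize $\cO_{\PP^1}(2)$ with opposite weights at $0$ and $\infty$. The semistable locus relative to $X\git\C^*$ is
$$(X_+\times\{0\})\ \cup\ (X\times\C^*)\ \cup\ (X_-\times\{\infty\}),$$
and the action on it is free. The quotient is a smooth projective $\C^*$-equivariant compactification $\overline X$ of $X$. Its fixed loci are $Z$ and the divisors $M_{\tau\pm}(I,e)$, which have normal weights $\mp1$.

The class $c$ pulls back from $[X/\C^*]$ to an equivariant class on $\overline X$, whose restrictions to the two divisors do not involve $z$. Its integral is a polynomial in $z$. The coefficient of $z^{-1}$ in the Atiyah--Bott localization formula therefore gives the assertion.
\end{proof}

\section{The explicit formula}

\subsection{A product of linear forms}

The following identity controls the normal bundles both in the quot chamber and on the walls.

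\begin{lem}\label{serre}
Let $\bS'$, $\bS''$ be families of bundles of types $(r',e')$, $(r'',e'')$ over a smooth projective base. Let a torus act trivially on the base, and on $\bS'$, $\bS''$ through two different characters. If $x'_i$, $x''_j$ are the equivariant Chern roots of $\bS'_p$, $\bS''_p$, then
$$\eu\big(R\Gamma\Hom(\bS',\bS'')+R\Gamma\Hom(\bS'',\bS')\big)=(-1)^{r'e''+r''e'}\prod_{i,j}\big(-(x'_i-x''_j)^2\big)^{1-g}.$$
\end{lem}

\begin{proof}
Call the two summands $C_1$ and $C_2$. By Serre duality and Grothendieck--Riemann--Roch, $C_2^\vee$ has the same Chern character as $-C_1-(2g-2)\Hom(\bS'_p,\bS''_p)$. Moreover $\eu(C_2)=(-1)^{{\rm rk}\,C_2}\eu(C_2^\vee)$, and ${\rm rk}\,C_2=r''e'-r'e''+r'r''(1-g)$.
\end{proof}

Let $r=r'+r''$. The Whitney formula defines a homomorphism $\Delta:\A_r^\circ\to\A^\circ_{r'}\otimes\A^\circ_{r''}$, with $\Delta u_r=u_{r'}\otimes u_{r''}$. Expand in powers of the quotients $x_i'/x_j''$:
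$$K:=\prod_{i,j}\big(-(x'_i-x''_j)^2\big)^{1-g}=\sum_{l\ge0}K_l ,$$
where $K_l$ has degree $l$ in $x'$. Since $K_l$ is symmetric in each set of variables, it is an element of $\A_{r'}\otimes\A^\circ_{r''}$.

A \emph{form of type $(r,e)$} is a linear form on $\A_r^\circ$ which vanishes in all degrees other than $v(r,e)$. Examples are \eqref{G} and \eqref{Gpar}. The definition of $\Phi_a$ makes sense for $a\in\A_r^\circ$, and gives another example:
$$Q_{r,e}(a):=\langle a\rangle_{(r,e)} .$$
For forms $F'$, $F''$ of types $(r',e')$, $(r'',e'')$ we define
$$(F'*F'')(a):=\sum_{l\ge0}(F'\otimes F'')(K_l\,\Delta a).$$
Only the part of $K\Delta a$ of degree $v(r',e')$ in the first factor contributes, so the sum is finite.

\begin{lem}\label{prod}
i) The form $F'*F''$ has type $(r'+r'',e'+e'')$, and the product is associative.

ii) If $u_r^ca\in\A_r$ and $(F'*F'')(a)\ne0$, then $v(r',e')\ge-cr'$.

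iii) One has $(Q_{r_1,e_1}*\dots*Q_{r_k,e_k})(a)=\langle a\rangle_{(r_1,e_1),\dots,(r_k,e_k)}$.
\end{lem}

\begin{proof}
i) The degree of $K$ is $2r'r''(1-g)=v(r',e')+v(r'',e'')-v(r,e'+e'')$. Both bracketings of a triple product are computed from the iterated coproduct of $a$, multiplied by the kernels of the three pairs of blocks, expanded for $|x'|\ll|x''|\ll|x'''|$.

ii) The first tensor factors of $K_l\Delta a$ lie in $u_{r'}^{-c}\A_{r'}$.

iii) Divide the variables into $k$ blocks. The factor which multiplies $a$ in \eqref{fk} is the product of the corresponding factors for the blocks and of the kernels $K$ for all pairs of blocks. The integral $\int d\xi$ and the operators $x_i\partial/\partial x_i$ act block by block, and they commute with the Laurent expansion. Finally, taking the coefficient of $t_j^{Ne_j}$ selects the part of degree $v(r_j,e_j)$ in the $j$-th tensor factor.
\end{proof}

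\subsection{The quot chamber}

\begin{thm}\label{quot}
For every $a\in\A_r^\circ$ one has $G_\tau(r,e)(a)=Q_{r,e}(a)$ for all sufficiently large $\tau\notin\eps\Z$.
\end{thm}

\begin{proof}
Replacing $(E_0,a)$ by $(E_l,au_r^{Nl})$ changes neither side. So we may assume that $a\in\A_r$, and that $a$ has degree $v(r,e)$. By homotopy invariance we may also assume $E_0=\Lambda_1\oplus\dots\oplus\Lambda_N$, with line bundles $\Lambda_b$ of degrees $\delta_b$. Let $T=(\C^*)^N$ act on the summands, with $c_1^T(\Lambda_b)=-\lambda_b+\delta_b\omega$.

We keep $a$ fixed and let the degree of $S$ vary. For $e'\in\Z$ choose $\tau$ so large that $M_\tau(r,e';E_0)$ is the quot scheme, and then choose $m\gg0$. Let $c_{e'}(\lambda)$ be the $T$-equivariant integral of $a\eu(H_m)$ over $M_\tau(r,e';E_m)$. It is a homogeneous polynomial in $\lambda$ of degree $N(e-e')$. It vanishes for $e'>e$, and also for $e'\ll0$, when the quot scheme is empty. By Proposition \ref{twist}, the constant $c_e$ is $GGW^{r,e}_\tau(a)$.

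We apply the localization formula [GP] to the zero scheme of the invariant section of $H_m$. It expresses $c_{e'}$ as the sum, over the fixed components $F$ of the quot scheme, of $\int_{[F]^{vir}}a/\eu(\nu_F)$. Here $\nu_F$ is the moving part of
$$R\Gamma(\bS\otimes E_0)-R\Gamma(\End\bS).$$
As in [MO1], the fixed subsheaves are $\bigoplus_i\Lambda_{b_i}(-C_i)$, with $b_1<\dots<b_r$ and effective divisors $C_i$. So $F$ is a product of symmetric powers of $\Sigma$. It is smooth and its dimension is the rank of the fixed part, hence $[F]^{vir}=[F]$.

On $F\times\Sigma$ we have $\bS=\bigoplus L_i$, where
$$c_1^T(L_i)=x_i+\sum_j\xi_i^j\gamma_j+n_i\omega,\qquad x_i=\lambda_{b_i}+\eta_i,\qquad n_i=\deg C_i-\delta_{b_i},$$
and $\eta_i$, $\xi_i^j$ are the K\"unneth components of the $i$-th universal divisor. For $b\ne b_i$, Grothendieck--Riemann--Roch gives
\begin{equation}\label{matter}
\eu\big(R\Gamma(L_i\otimes\Lambda_b)\big)^{-1}=(x_i-\lambda_b)^{g-1-n_i-\delta_b}\exp\frac{\theta_i}{x_i-\lambda_b}.
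\end{equation}
Integration over a symmetric power is given by ([Ma]; this is also the case $N=1$ of [OT, Theorem 3.8])
$$\int_{{\rm Sym}^k\Sigma}f(\eta,\xi)=\Res_{\eta=0}\int d\xi\ f(\eta,\xi)\,\eta^{g-1-k}\exp(\theta/\eta)\,d\eta .$$
This supplies the factor \eqref{matter} for $b=b_i$. The residue vanishes for $k<0$, so we may let the $n_i$ run through all integers. By Lemma \ref{serre}, the moving part of $R\Gamma(\End\bS)$ contributes $(-1)^{(r-1)e'}\prod_{i\ne j}(x_i-x_j)^{1-g}$.

Put $P(x):=\prod_b(x-\lambda_b)$, and define rational functions $f_\kappa^\lambda$ by
$$\sum_\kappa n^\kappa f^\lambda_\kappa(x)=\int d\xi\ a(x,\xi,n)\prod_{i\ne j}(x_i-x_j)^{1-g}\prod_i\frac{P(x_i)^g\exp\big(\theta_iP'(x_i)/P(x_i)\big)}{P'(x_i)\prod_b(x_i-\lambda_b)^{\delta_b}} .$$
For pairwise distinct $\lambda_b\in\C$ we have shown that
$$(-1)^{(r-1)e'}c_{e'}(\lambda)=\sum_{b_1<\dots<b_r}\ \sum_{n_1+\dots+n_r=e'}\ \Res_{x_i=\lambda_{b_i}}\ \sum_\kappa n^\kappa f_\kappa^\lambda(x)\prod_i\frac{dP(x_i)}{P(x_i)^{n_i+1}} .$$
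The functions $q_i=P(x_i)$ are local coordinates at $(\lambda_{b_1},\dots,\lambda_{b_r})$. In these coordinates $f^\lambda_\kappa$ is a convergent power series divided by a monomial, and the residue is its coefficient of $q_1^{n_1}\cdots q_r^{n_r}$. Multiplying this coefficient by $n_i$ amounts to applying $q_i\,\partial/\partial q_i$. We therefore put
$$\Phi^\lambda:=\sum_\kappa\prod_i\Big(\frac{P(x_i)}{P'(x_i)}\frac\partial{\partial x_i}\Big)^{\kappa_i}f^\lambda_\kappa .$$
Setting all $q_i$ equal to a small $q\ne0$, we obtain
\begin{equation}\label{bethe}
\sum_{e'}(-1)^{(r-1)e'}c_{e'}(\lambda)\,q^{e'}=\sum_{\Omega\subset P^{-1}(q),\ |\Omega|=r}\Phi^\lambda(\Omega).
\end{equation}

The left side lies in $\Q[\lambda,q,q^{-1}]$. The right side is holomorphic on the connected open set of those $(\lambda,q)$ for which $q\ne0$ and $P-q$ has simple roots. So \eqref{bethe} holds on this whole set, and in particular at $\lambda=0$, $q=1$. There the left side is $(-1)^{(r-1)e}c_e$. On the right side $P=x^N$, so $f^0_\kappa=N^{-r}f_\kappa$ and $\Phi^0=N^{-r}\Phi_a$. The sum is therefore $Q_{r,e}(a)$.
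\end{proof}

\subsection{Wall-crossing and the formula in an arbitrary chamber}

\begin{thm}\label{jump}
Let $\emptyset\ne J\subsetneq I$ and $\tau=\mu(J,n)>\mu(I,e)$. Then
$$G_{\tau+}(I,e)-G_{\tau-}(I,e)=G_\tau(I\setminus J,e-n)*G_{\tau+}(J,n).$$
\end{thm}

\begin{proof}
Put $(r',e')=(|I\setminus J|,e-n)$ and $(r'',e'')=(|J|,n)$, and fix $a\in\A^\circ_{|I|}$. Write the part of $K\Delta a$ which has degree $v(r',e')$ in the first factor as a finite sum $\sum_\beta a'_\beta\otimes a''_\beta$. This sum does not depend on $m$. We take $m$ so large that $au_{|I|}^{Nm}$, all $a'_\beta u_{r'}^{Nm}$ and all $a''_\beta u_{r''}^{Nm}$ are polynomials.

Apply Proposition \ref{simple} to $c=a\,u_{|I|}^{Nm}\eu(\Tfl)$. On $Z$ we have $\Tfl=\Tfl'+\Tfl''+\Tfl^{\rm mov}$, where the first two terms come from the two factors of $Z$, and
$$\nu=\mathcal V\otimes\chi-R\Gamma\Hom(\bS',\bS''\otimes\chi)-R\Gamma\Hom(\bS''\otimes\chi,\bS')+\Tfl^{\rm mov}.$$
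The factor $\eu(\Tfl^{\rm mov})$ cancels in $c/\eu(\nu)$. By Lemma \ref{serre}, the two middle terms contribute $(-1)^{r'e''+r''e'}K$. On $Z$ the classes $x'_i$ are nilpotent, so $K$ equals its expansion $\sum K_l$. Integration over the first factor of $Z$ retains only the terms $a'_\beta\otimes a''_\beta$. The jump of the integral of $c$ is therefore $(-1)^{r'e''+r''e'}$ times
$$\sum_\beta\ \int_{M_\tau(I\setminus J,e')}a'_\beta\,u_{r'}^{Nm}\eu(\Tfl')\ \cdot\ \Res_z\int_{\mathcal U}\frac{(a''_\beta u_{r''}^{Nm})(\bS''\otimes\chi)\ \eu(\Tfl'')}{\eu(\mathcal V\otimes\chi)} .$$

For every polynomial $f\in H^*(\mathcal U)[z]$, the Segre class formula gives
$$\Res_z\int_{\mathcal U}\frac{f(z)}{\eu(\mathcal V\otimes\chi)}=\int_{\PP(\mathcal V)}f\big(c_1(\cO(1))\big).$$
By our choice of $m$ this applies to the last factor. By \eqref{proj}, that factor is then the integral which defines $G_{\tau+}(J,n)(a''_\beta)$. The signs agree, because
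$$(|I|-1)e=(r'-1)e'+(r''-1)e''+r'e''+r''e'.\qedhere$$
\end{proof}

By Lemma \ref{prod} iii), the next result contains the Theorem of the introduction.

\begin{thm}\label{all}
For $\tau>e/r$, $\tau\notin\eps\Z$, one has
$$G_\tau(r,e)=\sum(-1)^{k-1}\,Q_{r_1,e_1}*\dots*Q_{r_k,e_k},$$
summed over the $\tau$-admissible decompositions of $(r,e)$. On a given $a\in\A_r^\circ$ only finitely many terms are non-zero, and the terms with $k\ge2$ vanish for $\tau\gg0$.
\end{thm}

\begin{proof}
A decomposition of a parabolic type $(I,e)$ is a sequence $(I_1,e_1),\dots,(I_k,e_k)$, where the $I_j$ are non-empty and partition $I$, and $\sum e_j=e$. Its \emph{tails} are the types
$$(I_j\cup\dots\cup I_k,\ e_j+\dots+e_k),\qquad 2\le j\le k.$$
For $\tau$ not critical for $I$, put
$$R_\tau(I,e):=\sum(-1)^{k-1}\,|I_1|!\cdots|I_k|!\ \,Q_{|I_1|,e_1}*\dots*Q_{|I_k|,e_k},$$
summed over the decompositions all of whose tails have parabolic slope greater than $\tau$.

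Fix $a$, and consider a term which does not vanish on $a$. By Lemma \ref{prod} i) and ii), the sums $e_1+\dots+e_j$ with $j<k$ are bounded below, independently of $\tau$. The condition on the tails bounds them above, by a quantity which tends to $-\infty$ as $\tau\to\infty$. So the sum is finite on $a$, and for large $\tau$ only the term with $k=1$ is left.

\medskip
\noindent{\bf Claim:} If $\tau>\mu(I,e)$ is not critical for $I$, then $G_\tau(I,e)=R_\tau(I,e)$.
\medskip

We use induction on $|I|$. By \eqref{plain} and Theorem \ref{quot}, the two sides agree on $a$ for large plain $\tau$. In the range $\tau>\mu(I,e)$, either side can change only at the numbers $\tau=\mu(J,n)$ with $\emptyset\ne J\subsetneq I$. For $|I|=1$ there are none. In general they form a discrete set, so it suffices to compare the jumps.

The decompositions which occur in $R_{\tau-}(I,e)$ but not in $R_{\tau+}(I,e)$ have one tail equal to $(J,n)$, and all other tails of slope greater than $\tau$. Such a decomposition is a decomposition of $(I\setminus J,e-n)$, of length $k'$, followed by one of $(J,n)$, of length $k''$. Adding $(J,n)$ to a type does not affect whether its slope exceeds $\tau$. So the condition on the other tails says precisely that all tails of the two shorter decompositions have slope greater than $\tau$. Since $(-1)^{k'+k''-1}=-(-1)^{k'-1}(-1)^{k''-1}$, we get
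$$R_{\tau+}(I,e)-R_{\tau-}(I,e)=R_\tau(I\setminus J,e-n)*R_{\tau+}(J,n).$$
We have $\mu(I\setminus J,e-n)<\tau$ and $\mu(J,n)<\tau+$, so the induction hypothesis applies to both factors. By Theorem \ref{jump} the two jumps are equal. This proves the claim.

\medskip
Both sides of the theorem are constant on each component of $\mathbb R\setminus\eps\Z$, so we may take $\tau$ plain. Apply the claim to $I=\{1,\dots,r\}$. For plain $\tau$ the condition on the tails is $\tau$-admissibility. There are $r!/(r_1!\cdots r_k!)$ ordered partitions with $|I_j|=r_j$. Hence $R_\tau(I,e)$ is $r!$ times the sum in the statement, and \eqref{plain} completes the proof.
\end{proof}

\begin{cor}[Wall-crossing formula]\label{wc}
For every $\tau\in\eps\Z$ with $\tau>e/r$,
$$G_{\tau+}(r,e)-G_{\tau-}(r,e)=\sum_{0<s<r,\ s\tau\in\Z}G_{\tau-}(r-s,\,e-s\tau)*G_{\tau+}(s,s\tau).$$
\end{cor}

\begin{proof}
A decomposition which is $(\tau-)$-admissible but not $(\tau+)$-admissible has a shortest tail of slope exactly $\tau$, say of type $(s,s\tau)$. Cut it there. This gives a bijection with the pairs formed by a $(\tau-)$-admissible decomposition of $(r-s,e-s\tau)$ and a $(\tau+)$-admissible decomposition of $(s,s\tau)$. Now apply Theorem \ref{all}, with the same sign computation as in its proof.
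\end{proof}

\subsection{A product formula for $\Phi_a$}

Let $F$ be a polynomial in one variable. The sum of the values of $F$ on the Chern roots of $\bS$ has K\"unneth components in $\A_r$. Since $(\sum_j\xi_i^j\gamma_j)^2=-2\theta_i\omega$, these components become
$$\sum_iF(x_i),\qquad\sum_iF'(x_i)\,\xi_i^j,\qquad\sum_i\big(n_iF'(x_i)-\theta_iF''(x_i)\big).$$
By Newton's identities such classes generate $\A_r$.

Let $W$ be a polynomial whose coefficients are even formal parameters. Let $B_1,\dots,B_{2g}$ be polynomials whose coefficients are odd formal parameters, and let $a_0$ be a polynomial in the $u_k$. The classes above give a formal series $a$, with coefficients in $\A_r$, such that
$$a(x,\xi,n)=a_0(x)\exp\sum_i\Big(n_iW'(x_i)-\theta_iW''(x_i)+\sum_jB_j(x_i)\,\xi_i^j\Big).$$
The coefficients of these series span $\A_r$.

\begin{prop}\label{gen}
Put $h(y):=N/y-W''(y)$, and let $y_i=x_i+\cdots$ be the formal solution of $y_i=x_i\exp(W'(y_i)/N)$. Then
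$$\Phi_a=N^r a_0(y)\prod_{i\ne j}(y_i-y_j)^{1-g}\prod_i y_i^{N(g-1)-d_0}\,h(y_i)^{g-1}\exp\Big(-\sum_{j=1}^g\frac{B_j(y_i)B_{j+g}(y_i)}{h(y_i)}\Big).$$
\end{prop}

\begin{proof}
For each $i$, the integral in \eqref{fk} is
$$\int d\xi\ \exp\Big(h\theta+\sum_jB_j\xi^j\Big)=\prod_{j\le g}(h-B_jB_{j+g})=h^g\exp\Big(-\sum_{j\le g}\frac{B_jB_{j+g}}h\Big).$$
In \eqref{Phi}, the factor $\exp(n_iW'(x_i))$ becomes the operator
$$f\longmapsto\sum_{k\ge0}\frac1{k!}\Big(\frac xN\frac{\partial}{\partial x}\Big)^k\big(W'(x)^kf(x)\big).$$
By Lagrange's inversion formula in the variable $N\log x$, the result is
$$\frac{f(y)}{1-yW''(y)/N}=\frac{Nf(y)}{y\,h(y)}.\qedhere$$
\end{proof}

In the quot chamber the generating function is thus a sum over solutions of the equation $y^N=\exp W'(y)$. It has the same structure as the index formula of Teleman and Woodward [TW].

\section{Applications}

\subsection{The cases $r=1$ and $N=1$}

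For $r=1$ there is only one decomposition. Let $l$ be a product of $2(g-i)$ classes $b_1^j$, and let $a=u_1^{v-g+i}\,l$, where $v=v(1,e)\ge g-i$. The Theorem gives
$$GGW^{1,e}_\tau(a)=\int d\xi\ \frac{(N\theta)^i}{i!}\,l,$$
which is [OT, Theorem 3.8].

For $N=1$ the moduli spaces are those of Bradlow pairs, studied in rank two in [Th1]. Only decompositions with all $r_j=1$ contribute, and we obtain a formula in every rank.

\begin{cor}
Let $N=1$ and $\tau>e/r$, $\tau\notin\eps\Z$. Expand $\Phi_a$ in the region $|x_1|<\dots<|x_r|$. Then
$$GGW^{r,e}_\tau(a)=(-1)^{(r-1)(e+1)}\sum\ [x_1^{e_1}\cdots x_r^{e_r}]\,\Phi_a ,$$
summed over all $(e_1,\dots,e_r)\in\Z^r$ with sum $e$ such that $e_j+\dots+e_r>(r-j+1)\tau$ for $j=2,\dots,r$.
\end{cor}

\subsection{Invariants which do not jump}

\begin{cor}
Let $g\ge1$ and $v(r,e)\le r(g-1)$. Then $GGW_\tau^{r,e}$ is the same in all chambers with $\tau>e/r$. In particular, if $v(r,e)=0$, the virtual number of vortices in each of these chambers is
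$$(-1)^{(r-1)e}N^{r(g-1)}\sum_{\{\zeta_1,\dots,\zeta_r\}}\ \prod_{i\ne j}(\zeta_i-\zeta_j)^{1-g}\prod_i\zeta_i^{\,1-g-d_0},$$
summed over the sets of $r$ distinct $N$-th roots of unity.
\end{cor}

\begin{proof}
An admissible decomposition with $k\ge2$ has $e_1/r_1<e/r$. Hence
$$\frac{v(r_1,e_1)}{r_1}<\frac{v(r,e)}r-(r-r_1)(g-1)\le0 .$$
By Lemma \ref{prod} ii) its term vanishes on $\A_r$. The last formula follows from \eqref{uonly}.
\end{proof}

In the quot chamber this number is Holla's count of maximal subbundles [Ho]. For $r=1$ it is the number $N^g$ of [OT, section 3.4].

\bigskip
\noindent{\bf Remarks:}

\medskip
\noindent1. Here is an example in which blocks of different sizes occur. Take $g=0$, $E_0=\cO^{\oplus2}$, $r=e=3$ and $a=u_1^3$. Then
$$\Phi_a=-\frac{(x_1+x_2+x_3)^3\prod_{i<j}(x_i-x_j)^2}{x_1x_2x_3}.$$
Among the decompositions which are admissible for some $\tau>1$, those with non-zero bracket are
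$$\langle a\rangle_{(2,1),(1,2)}=-2,\quad\langle a\rangle_{(2,0),(1,3)}=1,\quad\langle a\rangle_{(1,0),(1,1),(1,2)}=-2,\quad\langle a\rangle_{(1,0),(1,0),(1,3)}=2 .$$
So the invariant is $1$ for $1<\tau<2$, it is $-1$ for $2<\tau<3$, and it is $0$ for $\tau>3$.

This can be checked directly. For $\tau$ close to $1$ one has $S\simeq\cO(1)^{\oplus3}$, the moduli space is the $\PP^3$ of three-dimensional quotients of $\C^4$, and $u_1$ is the hyperplane class. For $2<\tau<3$ the moduli space is $\PP({\rm Ext}^1(\cO(3),\cO^{\oplus2}))=\PP^3$, and $u_1$ is minus the hyperplane class. For $\tau>3$ it is empty.

\medskip
\noindent2. Suppose that $r$ and $e$ are coprime and that $d_0$ is large. For $\tau$ just above $e/r$ and $N=1$, the moduli space is a projective bundle over the moduli space of stable bundles. The intersection numbers of that space, computed by Jeffrey and Kirwan [JK], are therefore among the values of our formula. The proof above does not use them.

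\end{document}
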